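\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Counting Ripples\\ \large A Short Proof of the Threshold for Robust Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{B26} shows that a pro-social norm can survive a few permanent deviators when agents' altruism $\alpha$ exceeds their impatience $1-\delta$ and actions are public enough, and that the most robust norm then has reproduction rate $(1-\alpha)/\delta$. I give a short, self-contained proof. A count of pivotal observations bounds the robustness of all equilibria at once, and an explicit family of equilibria meets the bound. The edge case $\alpha+\delta=1$ needs a correction. I prove it when every agent observes someone each period, which covers every integer number of observers, and show that it can be false otherwise.
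\end{abstract}

\begin{quote}
``[O]ne sinner destroyeth much good.''\hfill Ecclesiastes 9:18
\end{quote}

How many people must follow your bad example before you think twice about setting it? And how many can follow it before the norm falls apart? In the model of \citet{B26}, strangers keep to a norm because they care a little about the behaviour they provoke in others, and the main theorem comes down to comparing these two numbers.

Let $R$ be the number of deviations that one deviation directly provokes. Contributing costs $1$ and is worth $\alpha$ to the contributor, so her influence has to make up the remaining $1-\alpha$. Influence takes at least a period to act, so it is discounted by at least a factor $\delta$. This requires
\[
R\ \ge\ \rho:=\frac{1-\alpha}{\delta}.
\]
Now suppose that a small mass $\lambda$ of agents deviate each period, including a mass $\eta$ who do so unconditionally. About $R\lambda$ of the deviations are provoked, so to first order $\eta+R\lambda\le\lambda$. There is room for unconditional deviators only if $R\le1$, and there is most room when $R=\rho$.

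This paper turns that comparison into a proof of Barton's Theorem 2. Section \ref{sec:eq} deals with incentives, Section \ref{sec:rob} gives the construction and the count, and Section \ref{sec:main} deduces the theorem. The argument applies directly to arbitrary strategies, so equilibria never have to be classified or rearranged.

One part of the original statement cannot be kept. Barton asserts existence also when $\rho=1$ exactly, provided agents observe more than one action on average. His construction for that case gives the unconditional deviators negative mass. Appendix \ref{app:edge} supplies a different construction when agents always observe at least one action, and a counterexample when they may observe none. The rest of the theorem is proved as stated.

\subsection*{Related Literature}

The model and the theorem are due to \citet{B26}, whose proof is the only earlier one I know. The indifference condition in Lemma \ref{lem:ic} is his Theorem 1, and the bound $1/(1-R)$ on the amplification of deviations appears in the proof of his Lemma 1B. Both are proved here. The two equations in Proposition \ref{prop:build} are those he writes for $\rho=1$; I use them for $\rho<1$, where their solution is feasible. Section \ref{sec:disc} compares the two proofs.

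Enforcement by contagion goes back to \citet{K92} and \citet{E94}, and \citet{SW20,SW23} show how commitment types undermine cooperation in large selfish populations. \citet{T10} sustains cooperation in a continuum by keeping agents indifferent. \citet{HM18} study steady states with rare commitment types, in which two observed defections always provoke a response and a single one only sometimes does. The rule in Appendix \ref{app:edge} has a similar shape. Measuring influence by counting pivotal coordinates is the idea behind the formula of \citet{M74} and \citet{R81}.

\section{Model}

We work in Barton's setting. In every period each member of a unit continuum either contributes ($C$) or deviates ($D$), and then sees a random sample of $b$ actions from that period. The sample size is independent across agents and periods, has mean $\beta>0$ (the \textbf{publicity}), and is bounded by an integer $B$. If $\beta$ is an integer then $b=\beta$. We fix $\alpha,\delta\in(0,1)$ and write $\rho=(1-\alpha)/\delta$, which is Barton's $\overline{\beta}_1$.

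\subsubsection*{Preferences}

Let $p_{j,\tau}$ be the probability that agent $j$ contributes in period $\tau$. In period $t$, agent $i$ weakly prefers $p$ to $p'$ when
\begin{equation}\label{eq:pref}
\sum_{\tau\ge t}\delta^{\tau-t}\Big(-(p_{i,\tau}-p'_{i,\tau})+\alpha\sum_j(p_{j,\tau}-p'_{j,\tau})\Big)\ge0 .
\end{equation}
The inner sum includes $j=i$, and the value $+\infty$ is allowed.

We keep Barton's assumption of \textbf{observation independence}. The chains of observation leading out of an agent's actions never meet one another and never return to her. Whatever she has seen, the states and other observations of the agents on these chains are independent draws from the population.

\subsubsection*{Strategies}

A pure strategy is a state of an automaton. The state prescribes an action and is updated using that action and the numbers of contributions and deviations observed. The state space $\Sigma$ is arbitrary, except that it contains Always Contribute, Always Deviate, and the two states of the \textbf{1-Deviation} strategy, which deviates exactly when the latest sample contains a deviation.

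A population strategy is a distribution $\mu$ on $\Sigma$. Its \textbf{deviation rate} $\lambda$ is the mass of states that deviate, and $\eta\le\lambda$ denotes the mass of Always Deviate. It is \textbf{stationary} if updating leaves $\mu$ unchanged when each observation is independently a deviation with probability $\lambda$.

\begin{defn}
A \textbf{perfect stationary equilibrium} (PSE) is a stationary $\mu$ whose prescriptions, after every sequence of observations, are weakly preferred to all alternatives when others follow $\mu$. It has \textbf{full participation} if $\lambda=0$.
\end{defn}

\begin{defn}
A full-participation PSE $\mu$ is \textbf{robust} if it is the weak limit of PSEs $\mu_k$ with $\eta_k>0$. Its \textbf{multiplier} $M(\mu)\in[1,\infty]$ is the infimum of $\liminf_k\lambda_k/\eta_k$ over such sequences. A smaller multiplier means a \textbf{more robust} equilibrium.
\end{defn}

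Weak convergence enters only through the following property: for each finite sequence $h$ of observations, the mass $q_\mu(h)$ of agents who would deviate after $h$ converges. The empty sequence gives $\lambda_k\to\lambda$.\footnote{That is, we take any topology on $\Sigma$ in which the action after $h$ is continuous in the initial state, such as the discrete one. Barton's proof relies on the same property. The sequences constructed below converge in total variation.}

\subsubsection*{Influence}

Fix a stationary $\mu$ and consider the following experiment. Draw a state from $\mu$, and give it $N$ periods of independent observations, each a deviation with probability $\lambda$. Let $Y=1$ if it then deviates and $Y=0$ otherwise. Let $b_n$ be the size of the $n$th most recent sample, and let $x_{nj}$ indicate that its $j$th observation is a deviation. Write $Y^1_{nj}$ and $Y^0_{nj}$ for the values of $Y$ when $x_{nj}$ is overwritten by $1$ and by $0$, and put
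\[
r_n(\mu):=\E\sum_{j=1}^{b_n}\big(Y^1_{nj}-Y^0_{nj}\big).
\]
This is the expected number of extra deviations that an action's observers make $n$ periods later if the action is $D$ instead of $C$ (Barton's $\beta\nu_n$). The \textbf{reproduction rate} and its discounted version are
\[
R(\mu):=\sum_{n\ge1}r_n(\mu),\qquad D(\mu):=\sum_{n\ge1}\delta^nr_n(\mu).
\]

Stationarity implies that $\E Y=\lambda$ and that $r_n$ is the same for all $N\ge n$. We use three further facts.
\begin{enumerate}
\item $|r_n|\le\beta$, so the series $D(\mu)$ converges absolutely.
\item $r_n$ is a polynomial in $\lambda$ and finitely many $q_\mu(h)$, so it is continuous along convergent sequences of stationary strategies.
\item If $\lambda=0$, then $Y^0_{nj}=Y=0$ almost surely, so $r_n\ge0$ and $R(\mu)\in[0,\infty]$.
\end{enumerate}

\section{Equilibrium Influence}\label{sec:eq}

An agent faces the same trade-off whatever she has seen. If she is to take both actions, she must be indifferent between them.

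\begin{lem}\label{lem:ic}
Every PSE with $\lambda<1$ has $D(\mu)=1-\alpha$. Conversely, a stationary $\mu$ with $D(\mu)=1-\alpha$ and all $r_n\ge0$ is a PSE.
\end{lem}

\begin{proof}
Switch one action of one agent from $C$ to $D$, holding her other actions fixed. Let $e_t$ be the expected number of extra deviations $t$ periods later. By observation independence, each action changed among her direct observers starts a copy of the same process, so
\[
e_0=1,\qquad e_t=\sum_{n=1}^t r_ne_{t-n}\quad(t\ge1).
\]
Put $V:=\sum_t\delta^te_t$. By eq.~\ref{eq:pref}, her gain from contributing is $\alpha V-1$, regardless of her observations and her other actions.

In a PSE with $\lambda<1$ some agents contribute, so $\alpha V\ge1$. Then $V\ne1$, so some $r_n\ne0$. Deviating is therefore prescribed after some observations, which gives $\alpha V\le1$. Hence $V=1/\alpha$. Multiplying the recursion by $\delta^t$ and summing gives $V=1+D(\mu)V$; the Cauchy product is valid because $V$ converges and $D(\mu)$ converges absolutely. Thus $D(\mu)=1-\alpha$.

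For the converse, all terms are non-negative, and expanding the recursion gives $V=\sum_{k\ge0}D(\mu)^k=1/\alpha$. The gain from each contribution is zero and these gains add across periods, so every strategy is a best response.
\end{proof}

\section{Behavioural Robustness}\label{sec:rob}

\subsection{An Explicit Equilibrium}

We choose the deviation rate first and then solve for the mass of unconditional deviators. This gives the approximating equilibria in closed form. Let
\[
g(\lambda):=1-\E(1-\lambda)^b
\]
be the probability that a sample contains a deviation. It is a polynomial with $g(0)=0$ and $g'(0)=\beta$.

\begin{prop}\label{prop:build}
If $\rho<1$ and $\beta>\rho$, there is a robust PSE with multiplier at most $1/(1-\rho)$.
\end{prop}

\begin{proof}
For small $\lambda\ge0$, set
\begin{equation}\label{eq:build}
m:=\frac{\rho}{g'(\lambda)},\qquad \eta:=\lambda-m\,g(\lambda).
\end{equation}
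As $\lambda\downarrow0$ we have $m\to\rho/\beta<1$ and $\eta/\lambda\to1-\rho>0$. So we can define $\mu_\lambda$ by giving mass $\eta$ to Always Deviate, mass $m$ to the 1-Deviation strategy, and the rest to Always Contribute. A fraction $g(\lambda)$ of the mass $m$ is placed in the deviating state.

The deviation rate is $\eta+mg(\lambda)=\lambda$, so $\mu_\lambda$ is stationary. An observation affects a 1-Deviation agent only in the next period, and only if the rest of her sample consists of contributions. Hence
\[
r_1=m\,\E\big[b(1-\lambda)^{b-1}\big]=mg'(\lambda)=\rho,\qquad r_n=0\quad(n\ge2).
\]
By Lemma \ref{lem:ic}, each $\mu_\lambda$ is a PSE, including $\mu_0$. Finally, $\mu_\lambda\to\mu_0$ and $\lambda/\eta\to1/(1-\rho)$.
\end{proof}

\subsection{General Strategies}

When deviations are rare, an agent seldom sees two of them, so a provoked deviation almost always has a single cause. The next lemma makes this precise for any stationary strategy, whatever its memory.

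\begin{lem}\label{lem:count}
For every stationary $\mu$ and every $N\ge1$,
\[
\eta+\lambda\,(r_1+\dots+r_N)\ \le\ \lambda+(BN\lambda)^2 .
\]
\end{lem}

\begin{proof}
In the $N$-period experiment, call an observation \emph{pivotal} if $x_{nj}=1$, $Y^1_{nj}=1$ and $Y^0_{nj}=0$. Let $K$ be the number of pivotal observations. Given the sample sizes, $x_{nj}$ is independent of $(Y^0_{nj},Y^1_{nj})$, so
\[
\lambda(r_1+\dots+r_N)\ \le\ \E K\ \le\ \Pr(K\ge1)+\E\big[K(K-1)\big].
\]
If $K\ge1$, then the agent deviates and did not start in Always Deviate, an event of probability $\lambda-\eta$. Also, $K(K-1)$ is at most the number of ordered pairs of distinct observed deviations, whose mean is at most $(BN\lambda)^2$.
\end{proof}

\section{The Most Robust Norm}\label{sec:main}

We can now prove the theorem, with the convention $1/0=\infty$.

\begin{thm}[Barton's Theorem 2, with the edge case corrected]\label{thm:main}
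\leavevmode
\begin{enumerate}
\item[(a)] At any publicity, every robust PSE $\mu$ satisfies
\[
\rho\le R(\mu)\le1\qquad\text{and}\qquad M(\mu)\ge\frac1{1-R(\mu)}.
\]
In particular, a robust PSE can exist only if $\rho\le1$, that is, $\alpha+\delta\ge1$.
\item[(b)] Suppose $\beta>\rho$. A robust PSE exists if $\rho<1$. One also exists if $\rho=1$, provided that $b\ge1$ always and $\Sigma$ contains the strategies with two periods of memory.
\item[(c)] If $\beta>\rho$ and a robust PSE exists, then a most robust one exists. Every most robust PSE has $R(\mu)=\rho$ and $M(\mu)=1/(1-\rho)$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{(a)} Full participation gives $r_n(\mu)\ge0$, so by Lemma \ref{lem:ic},
\[
\delta R(\mu)\ge D(\mu)=1-\alpha .
\]
Thus $R(\mu)\ge\rho$. Now take any PSEs $\mu_k\to\mu$ with $\eta_k>0$, so that $0<\lambda_k\to0$. Lemma \ref{lem:count} gives
\[
\frac{\eta_k}{\lambda_k}\le1-\sum_{n=1}^Nr_n(\mu_k)+B^2N^2\lambda_k .
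\]
Letting $k\to\infty$ and then $N\to\infty$, we obtain $0\le\limsup_k\eta_k/\lambda_k\le1-R(\mu)$. This proves the other two inequalities.

\textbf{(b)} This is Proposition \ref{prop:build} if $\rho<1$, and Proposition \ref{prop:edge} in Appendix \ref{app:edge} if $\rho=1$.

\textbf{(c)} By (a), every robust PSE has
\[
M(\mu)\ge\frac1{1-R(\mu)}\ge\frac1{1-\rho}.
\]
If $\rho<1$, Proposition \ref{prop:build} attains this bound, and any PSE that attains it has $R(\mu)=\rho$. If $\rho=1$, then (a) gives $R(\mu)=1$ and $M(\mu)=\infty$ for every robust PSE.
\end{proof}

The best multiplier, $\delta/(\alpha+\delta-1)$, does not involve $\beta$. So once $\beta>\rho$, further publicity adds nothing to robustness. Moreover, $\delta R(\mu)=D(\mu)$ forces $r_n=0$ for $n\ge2$. In a most robust norm, the whole direct response to a lone deviation comes in the next period.

\section{Discussion}\label{sec:disc}

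Barton finds the most robust equilibrium by successive improvements. He replaces a general equilibrium by a mixture of Finite Deviation strategies, which deviate for a fixed number of periods after seeing a deviation (his Proposition 5). He ranks these mixtures by stochastic dominance to reach a concentrated one (Corollaries 1 and 2), and compares concentrated equilibria across publicities (Proposition 2). To know that each step improves robustness, he needs approximating sequences for finite-memory equilibria in general (Lemma 1B).

Here the inequality $\delta R\ge D$ takes the place of all the improvement steps. Only one equilibrium then has to be approximated, and eq.~\ref{eq:build} does so explicitly. The longer route also addresses questions outside the theorem, such as the ranking of suboptimal equilibria and publicities below $\rho$. I do not revisit those, or dynamic stability.

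\appendix
\section{The Edge Case}\label{app:edge}

Throughout this appendix $\rho=1<\beta$. Barton's Proposition 6 treats this case with the masses in eq.~\ref{eq:build}. But $g$ is strictly concave when $\beta>1$, so $g(\lambda)>\lambda g'(\lambda)$ and the resulting $\eta$ is negative.

No other mixture of Finite Deviation strategies will work. Such a strategy has at most one pivotal observation, so Lemma \ref{lem:count} holds without its quadratic term. It also has $r_n\ge0$, so a PSE with $\lambda<1$ has $R\ge D/\delta=1$. Together these give $\eta\le\lambda(1-R)\le0$. Some enlargement of that strategy space is therefore necessary.

\subsection*{Existence}

We use a rule under which two observed deviations reinforce each other.

\begin{prop}\label{prop:edge}
If $b\ge1$ always and $\Sigma$ contains the strategies with two periods of memory, then a robust PSE exists.
\end{prop}

\begin{proof}
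A follower of the rule has a permanent threshold $u$, uniform on $\{i/B!:0\le i<B!\}$. She deviates if the share of deviations in her latest sample exceeds $u$, or if each of her last two samples contains a deviation. Averaged over $u$, the first clause amounts to copying a random observation from the latest sample.

Suppose the latest sample is drawn at deviation rate $x$ and the one before at rate $y$. Conditioning on whether the earlier sample contains a deviation, she deviates with probability
\[
P(x,y)=\big(1-g(y)\big)x+g(y)g(x)=x+cxy+(\text{terms of degree at least }3),
\]
where $c:=\beta(\beta-1)>0$. Evaluating $P$ and its partial derivatives at $(\lambda,\lambda)$, set
\[
m:=\frac1{P_x+\delta P_y}=1-(1+\delta)c\lambda+O(\lambda^2),\qquad
\eta:=\lambda-mP=\delta c\lambda^2+O(\lambda^3).
\]
For small $\lambda>0$ both are positive and $m+\eta<1$. At $\lambda=0$ we have $m=1$ and $\eta=0$. Let $\mu_\lambda$ give mass $\eta$ to Always Deviate, mass $m$ to followers, and the rest to Always Contribute. The followers' two remembered samples are drawn independently at rate $\lambda$. The deviation rate is $\eta+mP=\lambda$, so $\mu_\lambda$ is stationary.

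Given the sample sizes, a follower's probability of deviating is affine in the probability that $x_{nj}=1$, and its slope is the mean of $Y^1_{nj}-Y^0_{nj}$. The chain rule therefore gives $r_1=mP_x$ and $r_2=mP_y$ (this is the Margulis--Russo formula). Both are non-negative because the rule is monotone in each observation, and $r_n=0$ for $n\ge3$. So
\[
D(\mu_\lambda)=\delta m(P_x+\delta P_y)=\delta=1-\alpha .
\]
By Lemma \ref{lem:ic}, each $\mu_\lambda$ is a PSE. Since $\mu_\lambda\to\mu_0$, the PSE $\mu_0$ is robust.
\end{proof}

\subsection*{A Counterexample}

For non-integer $\beta$, the model allows samples to be empty. Existence can then fail in every strategy space.

\begin{prop}
Let $\alpha=\frac45$ and $\delta=\frac15$. Let $b=2$ with probability $\frac35$ and $b=0$ otherwise, so that $\beta=\frac65>\rho=1$. Then no PSE has $0<\lambda\le\frac14$, and hence no PSE is robust.
\end{prop}

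\begin{proof}
Suppose $\mu$ is such a PSE. In the $N$-period experiment, put $X_n:=\sum_jx_{nj}$ and $T:=\sum_{n=2}^N\delta^{n-1}X_n$. Then $T$ is independent of $X_1$, with $0\le T\le\frac12\le1-2\lambda$ and $\E T\le\beta\lambda/4$.

Averaging $Y(x_{nj}-\lambda)$ over $x_{nj}$ gives $\lambda(1-\lambda)(Y^1_{nj}-Y^0_{nj})$. So $\lambda(1-\lambda)r_n=\E[Y(X_n-\lambda b_n)]$, and
\begin{equation}\label{eq:score}
\lambda(1-\lambda)\sum_{n=1}^N\delta^{n-1}r_n\le\E\big[Y(X_1-\lambda b_1+T)\big].
\end{equation}
Since $b_1=2$ whenever $X_1\ge1$, checking the cases $X_1=0,1,2$ shows that
\[
X_1-\lambda b_1+T\le(1-2\lambda)+\one\{X_1=2\}+X_1T .
\]
Using $\E Y=\lambda$ and $0\le Y\le1$, the right side of eq.~\ref{eq:score} is at most
\[
\lambda(1-2\lambda)+\tfrac35\lambda^2+\tfrac14\beta^2\lambda^2=\lambda-\tfrac{26}{25}\lambda^2 .
\]
By Lemma \ref{lem:ic}, the left side tends to $\lambda(1-\lambda)D(\mu)/\delta=\lambda-\lambda^2$ as $N\to\infty$. This is a contradiction.
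\end{proof}

So neither proviso in Theorem \ref{thm:main}(b) can simply be dropped. I have not determined exactly which distributions with empty samples admit a robust norm when $\rho=1$.

\end{document}
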